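\documentclass{article}
\usepackage{times}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm,xspace}
\SetKwInput{KwOutput}{Output}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EFP}{\textsc{EFprior}\xspace}

\title{A Short Proof for Fair Division with Prioritized Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the allocation of indivisible items among agents who are divided into a prioritized group $P$ and a remaining group $Q$. An allocation is \EFP if it is envy-free up to one item (EF1) and no member of $P$ envies a member of $Q$. Bu, Li, Liu, Song, and Tao proved that, for all monotone valuations, one can compute in polynomial time a partial \EFP allocation whose unallocated items number fewer than $\min(|P|,|Q|)$ and form a set that nobody envies. We give a short, self-contained proof of this theorem. A procedure resembling insertion sort obtains every guarantee except the bound on the number of unallocated items, and trading along cycles then obtains that bound. With $n$ agents and $m$ items, the running time drops from $O(n^2m\cdot\max(n^2,m))$ to $O(n^3m)$.
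\end{abstract}

\section{Introduction}
\emph{Fair division} asks how to share resources among agents who value them differently. When the resources are indivisible items, envy cannot always be avoided, and the usual requirement is \emph{envy-freeness up to one item (EF1)} \citep{Lipton04,Budish11}. EF1 limits how much envy there is, but it does not say who should bear it. \citet{Bu23} therefore introduced \EFP, which also forbids envy from a given set $P$ of prioritized agents toward the set $Q$ of all other agents.

Their main theorem concerns general monotone valuations. It says that \EFP can be achieved in polynomial time if some items may be left in a \emph{pool}, and that the pool can be made both \emph{small} (fewer than $\min(|P|,|Q|)$ items) and \emph{unenvied} (no agent prefers it to her own bundle).

\paragraph{On the original proof.}
The algorithm of \citet{Bu23}, which is the only proof we know of, starts with every item in the pool and pursues both properties together. It has four update rules $U_0,\dots,U_3$, and it eliminates envy cycles after every update. Rule $U_2$ assembles a cycle from segments that pass through two kinds of source vertices of the envy-graph. The most involved rule, $U_3$, handles an envied pool. It extracts an envied subset, spends the other pool items on a chain of such segments, and then either falls back on $U_2$ or shifts bundles along a path and replaces the pool. Each outcome needs its own fairness analysis, and the running time depends on showing that the pool grows at most once.

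\subsection{Our Results}
We prove the full theorem (Theorem~\ref{thm:main}) by obtaining the two properties one after the other.

First, we start with an \emph{empty} pool and insert the items one at a time. After each insertion, the agents in turn may swap their bundles with the pool. This already gives an \EFP allocation with an unenvied pool (Sect.~\ref{sect:unenvied}), and it uses no graph at all.

Second, we make the pool small (Sect.~\ref{sect:small}). From here on the pool only loses items and nobody's value falls, so the pool stays unenvied and no counterpart of $U_3$ is needed. Each agent offers her bundle to a single agent, taken from $P$ whenever someone in $P$ envies the offer, and we trade along a cycle of offers. This choice of recipient preserves priority directly. It replaces the two kinds of sources, the segments, and the separate cycle elimination. The quantity $\min(|P|,|Q|)$ arises as a bound on the number of endpoints of $|P|$ walks that can end only in $Q$.

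The resulting running time is $O(n^3m)$ (Theorem~\ref{thm:time}).

\subsection{Related Work}
Adding an item to an unenvied set and trading along envy cycles are both due to \citet{Lipton04}. \citet{Chaudhury21} showed how to obtain a small unenvied pool for the stronger notion of envy-freeness up to any item, in pseudo-polynomial time. They introduced swaps with the pool, as well as cycles on which several unenvied bundles receive distinct pool items. \citet{Bu23} adapted these cycles to \EFP. Our second stage is a streamlined form of their rules $U_0$, $U_1$, and $U_2$, and the underlying exchange is theirs. Our contribution is the first stage, the separation of the two stages, and the shorter analysis.

Two further ideas come from matching markets. A round of swaps in our first stage is a vacancy chain in the sense of \citet{Blum97}, with one common priority order. Offering each bundle to the highest-priority agent who wants it is the idea behind the stable improvement cycles of \citet{Erdil08}. Our proofs do not rely on any result from the works cited.

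\section{Preliminaries}
Let $M$ be a set of $m$ items and $N=\{1,\dots,n\}$ a set of agents, partitioned into nonempty sets $P$ and $Q$.\footnote{Nonemptiness is implicit in \citet{Bu23}, as the bound $|B|<\min(|P|,|Q|)$ cannot hold otherwise. If $P$ or $Q$ is empty, \EFP is just EF1, and \citet{Lipton04} allocate all the items.} We number the agents so that \emph{all of $P$ comes before all of $Q$}. Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$ that is \emph{monotone}, meaning that $v_i(X)\le v_i(Y)$ whenever $X\subseteq Y$. A value query takes unit time.

A \emph{partial allocation} is a tuple $A=(A_1,\dots,A_n)$ of pairwise disjoint subsets of $M$, called \emph{bundles}. Its \emph{pool} is the set $B$ of unallocated items. Agent $i$ \emph{envies} a set $S$ if $v_i(S)>v_i(A_i)$, and $S$ is \emph{unenvied} if no agent envies it.

\begin{definition}
A partial allocation $A$ is \emph{EF1} if, for all $i,j\in N$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_j\setminus\{g\})\le v_i(A_i)$. It is \emph{\EFP} if, in addition, $v_p(A_q)\le v_p(A_p)$ for all $p\in P$ and $q\in Q$.
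\end{definition}

Both stages preserve EF1 for the following standard reason.

\begin{proposition}\label{prop:ef1}
Let $A$ and $A'$ be partial allocations such that $A$ is EF1 and $v_i(A'_i)\ge v_i(A_i)$ for all $i$. Suppose that each bundle of $A'$ is either a bundle of $A$, or a set that is unenvied in $A$ together with one more item. Then $A'$ is EF1.
\end{proposition}
\begin{proof}
Fix an agent $i$ and a nonempty bundle $A'_j$. In either case some $g\in A'_j$ satisfies $v_i(A'_j\setminus\{g\})\le v_i(A_i)$, and $v_i(A_i)\le v_i(A'_i)$.
\end{proof}

\section{An Unenvied Pool}
\label{sect:unenvied}
We begin by ignoring the size of the pool. In Algorithm~\ref{alg:insert}, the set $B$ holds the unallocated items among those inserted so far, so at the end it is the pool.

\begin{algorithm}[htbp]
\caption{Inserting the items}\label{alg:insert}
$A_1,\dots,A_n,B\leftarrow\emptyset$\;
\ForEach{item $g\in M$}{
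  $B\leftarrow B\cup\{g\}$\;
  \For{$i=1,\dots,n$}{
    \lIf{agent $i$ envies $B$}{swap $A_i$ and $B$}
  }
}
\Return{$(A,B)$}
\end{algorithm}

\begin{theorem}\label{thm:insert}
Algorithm~\ref{alg:insert} returns a partial \EFP allocation with an unenvied pool in $O(nm)$ time.
\end{theorem}
\begin{proof}
We show that after each round of the outer loop, $A$ is EF1 and
\begin{equation}\label{eq:order}
\text{no agent $i$ envies any of the sets } A_{i+1},\dots,A_n,B.
\end{equation}
This suffices because $P$ precedes $Q$. Both claims hold when all the sets are empty. Suppose that they hold for $(A,B)$, and that inserting $g$ leads to $(A',B')$.

On her turn, agent $i$ keeps the better of two sets, one of which is $A_i$, and passes on the other, say $F$. Hence she values $A'_i$ at least as much as $F$ and $A_i$. By~\eqref{eq:order}, she also values it at least as much as each of $A_{i+1},\dots,A_n$. The rest of the round only permutes $F,A_{i+1},\dots,A_n$ to form $A'_{i+1},\dots,A'_n,B'$. So~\eqref{eq:order} holds for $(A',B')$.

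Nobody's value has fallen, and each bundle of $A'$ is either a bundle of $A$ or the set $B\cup\{g\}$, where $B$ was unenvied by~\eqref{eq:order}. Thus $A'$ is EF1 by Proposition~\ref{prop:ef1}. Finally, the algorithm makes $nm$ comparisons and at most $nm$ swaps.
\end{proof}

\section{A Small Unenvied Pool}
\label{sect:small}
We now prove the main theorem of \citet[Theorem~4.1 in the arXiv version]{Bu23}.

\begin{theorem}\label{thm:main}
For all monotone valuations, there is a partial \EFP allocation $A$ whose pool $B$ satisfies
\begin{itemize}
\item $|B|<\min(|P|,|Q|)$, and
\item $v_i(B)\le v_i(A_i)$ for every $i\in N$.
\end{itemize}
Such an allocation can be computed in polynomial time.
\end{theorem}

\subsection{The Main Algorithm}
Algorithm~\ref{alg:main} starts from the output of Algorithm~\ref{alg:insert} and shrinks the pool. In its else-branch, agent $j$ offers a set $S_j$ to a recipient $r(j)$. An envied bundle is offered as it is, and an unenvied bundle is offered with one extra item. No bundle changes until Line~\ref{line:trade}, so all envy is measured at the start of the iteration.

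\begin{algorithm}[htbp]
\caption{Shrinking the pool}\label{alg:main}
\KwOutput{a partial allocation satisfying Theorem~\ref{thm:main}.}
$(A,B)\leftarrow$ the output of Algorithm~\ref{alg:insert}\;
\While{$|B|\ge\min(|P|,|Q|)$}{
  \eIf{some $p\in P$ has an unenvied bundle}{
    Move one item from $B$ to $A_p$\;
  }{
    For each $j$ with an envied bundle, let $S_j=A_j$, and let $r(j)$ be the lowest-numbered agent who envies $S_j$\;\label{line:envied}
    Let $T$ be the set of agents with unenvied bundles that are reached from $P$ by following $r$\;\label{line:T}
    Choose distinct items $g_j\in B$ for $j\in T$\;\label{line:items}
    For each $j\in T$, let $S_j=A_j\cup\{g_j\}$, and let $r(j)$ be an agent of $P$ who envies $S_j$, or $j$ herself if there is none\;\label{line:unenvied}
    Follow $r$ from agent $1$ until a cycle $C$ closes\;\label{line:cycle}
    Set $A_{r(j)}\leftarrow S_j$ for all $j\in C$, and $B\leftarrow B\setminus\{g_j:j\in C\cap T\}$\;\label{line:trade}
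  }
}
\Return{$(A,B)$}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}
We check that every iteration can be carried out, that it preserves the guarantees of Theorem~\ref{thm:insert}, and that there are few iterations.

\begin{proposition}\label{prop:defined}
The items in Line~\ref{line:items} and the cycle in Line~\ref{line:cycle} exist.
\end{proposition}
\begin{proof}
At Line~\ref{line:T}, the map $r$ is defined exactly on the agents with envied bundles. For each $p\in P$, the walk $p,r(p),r(r(p)),\dots$ either continues forever or stops at its first agent with an unenvied bundle. Hence $|T|\le|P|$. In the else-branch we also have $T\subseteq Q$. So $|T|\le\min(|P|,|Q|)\le|B|$, and there are enough items.

Let $R\supseteq P$ be the set of agents on these walks. Line~\ref{line:unenvied} sends each member of $T$ to herself or into $P$. After that line, $r$ therefore maps $R$ into $R$, and following it from agent $1\in P$ leads to a cycle, possibly of length one.
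\end{proof}

\begin{proposition}\label{prop:invariant}
If an iteration starts from a partial \EFP allocation with an unenvied pool, then it ends with one, and no agent's value falls.
\end{proposition}
\begin{proof}
The result is a partial allocation. This is clear in the if-branch. In the else-branch, $r$ permutes $C$, and the sets $S_j$ with $j\in C$ are the old bundles of $C$ with distinct pool items added to some of them.

An agent whose bundle changes receives either a set she envied or a superset of her own bundle, so no value falls. Each new bundle is an old bundle or an unenvied bundle plus one item, so EF1 holds by Proposition~\ref{prop:ef1}. The pool gains no item, so it remains unenvied by monotonicity.

Finally, an agent of $Q$ either keeps her bundle or receives some offer $S_j$. In both cases, no agent of $P$ envied that set at the start of the iteration. In the first case this is because the allocation was \EFP. In the second, it is because Lines~\ref{line:envied} and~\ref{line:unenvied} choose $r(j)\in P$ whenever an agent of $P$ envies $S_j$. Since no value falls, no agent of $P$ envies the set afterwards either.
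\end{proof}

By Theorem~\ref{thm:insert} and Proposition~\ref{prop:invariant}, the allocation is \EFP and the pool is unenvied after every iteration. When the loop ends, we also have $|B|<\min(|P|,|Q|)$. The following bound therefore completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} terminates in $O(n^3m)$ time.
\end{theorem}
\begin{proof}
At most $m$ iterations remove an item from the pool. Every other iteration trades along a cycle that avoids $T$, so it strictly raises some agent's value.

The loop starts with at most $m-|B|$ nonempty bundles, and creating a new bundle uses up a pool item. Thus at most $m$ different nonempty sets ever appear as bundles during the loop. Since values never fall, each agent's value rises at most $m$ times. Hence there are at most $m+nm$ iterations. Each takes $O(n^2)$ time, as it makes $O(n^2)$ value queries and follows $O(n)$ walks for at most $n$ steps each. Algorithm~\ref{alg:insert} adds only $O(nm)$.
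\end{proof}

\section{Conclusion and Open Problems}
We gave a short proof of the theorem of \citet{Bu23} by making the pool unenvied first and small second. The first stage gives more than is needed: by~\eqref{eq:order}, it respects an arbitrary linear order of priority among the agents. We have not settled the question raised by \citet{Bu23} of whether all the items can always be allocated subject to \EFP. One may also ask whether this is possible when no agent is allowed to envy a later agent in a given linear order.

\end{document}
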